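# Convergence of Finite Time Lyapunov Exponents computed from the Perron-Frobenius operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** The covariance method computes finite time Lyapunov exponents (FTLE) from products of short time Ulam matrices. It was expected to converge as the boxes shrink. We show that it has a bias which does not vanish with the box size, and we give its error theory. At every Lyapunov regular point of a $C^{1+\alpha}$ flow with a positive exponent, the error after $n$ steps is $O(1/n)$ for all $n$ up to any fixed fraction of the Ehrenfest time. The rate and the time range are both optimal. Starting from a cube of many boxes removes the bias and recovers the whole FTLE spectrum from the same matrices. For periodic volume preserving flows we find the limit of the method uniformly over all horizons.

**A Perron-Frobenius matrix replaces a flow by a random walk on boxes. Each step rounds positions to the grid, and the flow amplifies these errors as fast as it stretches the initial box. It is therefore unclear whether the spread of the walk measures the stretching of the flow. This paper proves that it does, up to a bounded factor, until the Ehrenfest time, when the spread approaches the scale of the domain. A change of initial density makes that factor tend to one.**

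## 1 Introduction

Transport in unsteady flows is studied geometrically through the FTLE [1], and probabilistically through the Perron-Frobenius operator [2]. Tallapragada [3] connected the two by evolving a box with products of Ulam matrices and reading the FTLE from the covariance of the resulting density. He observed the expected ridges with different magnitudes. He suggested, without proof, that the computation would become more accurate under refinement.

For exactly advected sets, the covariance FTLE agrees with the standard one in the linear regime [3, 4]. Froyland and Padberg-Gehle [5] relate their finite-time entropy to Lyapunov exponents by first shrinking the smoothing radius and then increasing the time. Links between transition networks and the FTLE appear in [6, 7]. For stochastic differential equations, covariance diagnostics and their small noise limits at a fixed horizon are treated in [8, 9, 10], and recently by Leung [11]. Logarithmically long times are classical for diffusions near a hyperbolic equilibrium [12, 13]. We know of no earlier error bound for the covariance FTLE of a product of Ulam matrices.

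The small noise results do not supply one. Ulam errors are neither centred nor independent, and they can vanish altogether. Bounded perturbations can even trap the orbits of a chaotic map [14].

This paper proves three things.

1. Theorem 3.2 bounds the error in every FTLE up to logarithmically long times. It allows aperiodic and compressible flows and sampled matrices, and it needs no uniform hyperbolicity.
2. Theorem 3.6 gives the limit of the leading covariance FTLE at all horizons, for periodic volume preserving flows.
3. Section 4 shows that refinement alone does not give convergence to the FTLE, and that the time ranges in Theorem 3.2 are sharp.

## 2 Review of FTLE and the Perron-Frobenius operator

### 2.1 Finite time Lyapunov exponents

Let $M\subset\mathbb R^d$ be a product of closed intervals, bounded or not, with Lebesgue measure $\mu$. Let the diffeomorphism $\phi_k:M\to M$ be the flow map from time $k$ to time $k+1$. Assume that for some $K\ge2$ and $0<\alpha\le1$,

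$$\|D\phi_k\|\le K,\qquad \|(D\phi_k)^{-1}\|\le K,\qquad \|D\phi_k(y)-D\phi_k(z)\|\le K|y-z|^\alpha .$$

The lid driven cavity and double gyre flows of [3] satisfy these conditions.

Write $\Phi_n=\phi_{n-1}\circ\dots\circ\phi_0$, $x_n=\Phi_n(x)$ and $J_n=D\Phi_n(x)$. Singular values $s_j$ and eigenvalues $\lambda_j$ are listed in decreasing order. The FTLE are

$$\sigma_j(x,n)=\tfrac1n\log s_j(J_n).$$

**Definition 2.1.** A point $x$ is *regular* if there are an orthonormal basis $v_1,\dots,v_d$ and numbers $\chi_1\ge\dots\ge\chi_d$ such that $\frac1n\log|J_nv_j|\to\chi_j$ and $\frac1n\log|\det J_n|\to\sum_j\chi_j$.

If $\phi_k=\phi$, Oseledets' theorem says that almost every point is regular, for every invariant probability measure [15].

We use a standard consequence of regularity. Define $\Lambda v_j=e^{\chi_j}v_j$ and $U_n=J_n\Lambda^{-n}$. The numbers $|U_nv_j|$ and $|\det U_n|$ are $e^{o(n)}$. By Cramer's rule, for each $\varepsilon>0$ there is an $N$ with

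$$\|U_k\|,\ \|U_k^{-1}\|\le Ne^{\varepsilon k}\qquad(k\ge0).\tag{1}$$

In particular $\sigma_j(x,n)\to\chi_j$.

### 2.2 Perron-Frobenius operator

Tile $M$ by closed boxes $B_i$, which are cubes of side $h$. Ulam's approximation of the Perron-Frobenius operator of $\phi_k$ is

$$P^{(k)}_{ii'}=h^{-d}\mu(B_i\cap\phi_k^{-1}B_{i'}).$$

Call stochastic matrices $Q^{(k)}$ *admissible* if $Q^{(k)}_{ii'}>0$ only when $\phi_k(B_i)$ meets $B_{i'}$. Call them *$\eta$-accurate* if, in addition, $Q^{(k)}_{ii'}\ge P^{(k)}_{ii'}-\eta$ for all entries.

Every matrix built from sample points is admissible, even with one point per box. A regular array of $s^d$ points per box gives $\eta=O(1/s)$ uniformly in $h$, because only $O(s^{d-1})$ of the subcells meet $\phi_k^{-1}(\partial B_{i'})$.

We use forward matrices throughout. Section 4.3 shows why the time symmetrization in [3] must be omitted.

## 3 Error of the FTLE computed using the Perron-Frobenius operator

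### 3.1 Definition of the set oriented FTLE spectrum

Let $B\ni x$ be a cube of side $\delta=mh<1$ made of $m^d$ boxes, and put $L=\log(1/\delta)$. Evolve the uniform density on $B$ by $Q^{(0)}\cdots Q^{(n-1)}$. Let $I_n$ be the covariance of the resulting piecewise constant density. It equals the covariance of the box centres plus $\frac{h^2}{12}\mathrm{Id}$. In particular $I_0=\frac{\delta^2}{12}\mathrm{Id}$.

**Definition 3.1.** The covariance FTLE are

$$\sigma^I_j(x,n)=\frac1{2n}\log\frac{12\,\lambda_j(I_n)}{\delta^2}.$$

The case $m=j=1$ is the definition in [3]. Larger $m$ requires only averaging the first and second moments of single boxes over $B$.

Let $i_0,i_1,\dots$ be the Markov chain with transition matrices $Q^{(k)}$, started uniformly among the boxes of $B$. Given this chain, choose independent uniform points $X_k\in B_{i_k}$. Then $I_n=\operatorname{Cov}X_n$.

Put $Y_k=X_k-x_k$ and

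$$e_{k+1}=X_{k+1}-\phi_k(X_k),\qquad r_{k+1}=\phi_k(X_k)-x_{k+1}-D\phi_k(x_k)Y_k .$$

Admissibility and Taylor's formula give

$$|e_k|\le K_1h,\qquad |r_{k+1}|\le K|Y_k|^{1+\alpha},\qquad K_1=(K+1)\sqrt d.\tag{2}$$

Iterating the one step relation,

$$Y_n=J_nY_0+\sum_{k=1}^nJ_nJ_k^{-1}(e_k+r_k).\tag{3}$$

### 3.2 Error up to the Ehrenfest time

**Theorem 3.2.** *Let $x$ be regular, let $\chi=\max(\chi_1,0)$ and let $\gamma>0$. Put*

$$\rho_j=\delta^\alpha e^{((1+\alpha)\chi-\chi_j+\gamma)n},\qquad
\theta_j=\begin{cases}m^{-1}&\text{if }\chi_j>0,\\ m^{-1}e^{(\gamma-\chi_j)n}&\text{if }\chi_j\le0.\end{cases}$$

*There are $c,C>0$, independent of $h,m,n,B$ and the matrices, such that*

$$|\sigma_j^I(x,n)-\sigma_j(x,n)|\le\frac Cn(\theta_j+\rho_j)$$

*in each of the following cases.*

*(a) The matrices are admissible and $\theta_j+\rho_j\le c$.*

*(b) The matrices are $c$-accurate, $\chi_j>0$ and $\rho_j\le c$. Here any $m\ge1$ is allowed.*

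Suppose $\chi_j>0$ and fix $\beta>0$. For small $\gamma$, the quantity $\rho_j$ tends to zero with $\delta$, uniformly for

$$n\le(1-\beta)\frac{\alpha L}{(1+\alpha)\chi_1-\chi_j}.\tag{4}$$

For $j=1$ this is $n\le(1-\beta)L/\chi_1$, and we call $L/\chi_1$ the *Ehrenfest time*. In the range (4), a single box gives the stretching factor $s_j(J_n)$ up to a bounded factor. If $m\to\infty$, that factor tends to one.

For the proof, fix $0<\varepsilon\le\gamma/10$ such that $5\varepsilon\le\chi_i$ for every positive $\chi_i$. Constants may depend on $d,K,\alpha,\varepsilon$, the exponents, and the $N$ in (1).

Let $\Pi$ be the orthogonal projection onto the span of the $v_i$ with $\chi_i>0$. It commutes with $\Lambda$. Since $J_k=U_k\Lambda^k$, the bound (1) gives, for $0\le k\le n$,

$$\begin{aligned}
\|J_nJ_k^{-1}\|&\le N^2e^{2\varepsilon n+\chi(n-k)}, &\qquad \|\Pi J_k^{-1}\|&\le Ne^{-\varepsilon k},\\
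\|J_n(\mathrm{Id}-\Pi)J_k^{-1}\|&\le N^2e^{2\varepsilon n}, & s_j(J_n)&\ge N^{-1}e^{(\chi_j-\varepsilon)n}.
\end{aligned}\tag{5}$$

The first lemma controls the nonlinear terms.

**Lemma 3.3.** *If $\delta^\alpha e^{(\alpha\chi+9\varepsilon)n}$ is below a suitable constant $c>0$, then for every $l\le n$ and every path,*

$$|Y_l|\le C\delta e^{(\chi+3\varepsilon)l},\qquad
\sum_{k=1}^l|J_lJ_k^{-1}r_k|\le C\delta^{1+\alpha}e^{((1+\alpha)\chi+9\varepsilon)l}.$$

*Proof.* By (2) and (5), the terms of (3) at time $l$ that contain no $r_k$ total at most

$$N^2(\sqrt d+K_1l)\,\delta e^{(\chi+2\varepsilon)l}\le C_0\delta e^{(\chi+3\varepsilon)l}.$$

Suppose that $|Y_k|\le2C_0\delta e^{(\chi+3\varepsilon)k}$ for all $k<l$. The remaining terms then total at most

$$N^2K(2C_0\delta)^{1+\alpha}\sum_{k=1}^le^{2\varepsilon l+\chi(l-k)+(1+\alpha)(\chi+3\varepsilon)k}
\le C_1\delta^{1+\alpha}e^{((1+\alpha)\chi+9\varepsilon)l}.$$

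If $c\le C_0/C_1$, this is at most $C_0\delta e^{\chi l}$, which closes the induction. ∎

We now pull the expanding part of the rounding errors back to time zero, as is done for diffusions near an equilibrium in [13]. Define

$$W=Y_0+\sum_{k=1}^n\Pi J_k^{-1}e_k .$$

By (2) and (5),

$$|W-Y_0|\le Ch.\tag{6}$$

For a random vector $Z$, put $S_j(Z)=\lambda_j(\operatorname{Cov}Z)^{1/2}$. These are the singular values of the map $u\mapsto\langle u,Z-\mathbb EZ\rangle$ from $\mathbb R^d$ to $L^2$. Weyl's inequalities therefore give

$$|S_j(Z)-S_j(Z')|\le\|Z-Z'\|_{L^2},\qquad s_j(J)S_d(Z)\le S_j(JZ)\le s_j(J)S_1(Z).\tag{7}$$

When $m$ is bounded, the correction in (6) is as large as $Y_0$ and might cancel it. The next lemma rules this out. The idea is that the chain follows most true orbits for a fixed time, with a probability that is bounded below independently of $h$.

**Lemma 3.4.** *For each $m_0$ there are $\ell\in\mathbb N$ and $c_0,c>0$ with the following property. If $m\le m_0$, $n\ge\ell$, $\delta^\alpha\le c$ and the matrices are $c$-accurate, then $S_d(W)\ge c_0\delta$.*

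*Proof.* Put $w=1/(4\sqrt d)$. Choose $\ell$ so that

$$N\sqrt d\,e^{-\varepsilon\ell}+NK_1\sum_{k>\ell}e^{-\varepsilon k}\le w/12.\tag{8}$$

The image of a box meets at most $D=(K\sqrt d+2)^d$ boxes. Put $\kappa=(4\ell D^\ell K^{d\ell})^{-1}$ and require $c\le\kappa$.

Fix a box $B'\subset B$. Almost every $y\in B'$ has a well defined itinerary, the sequence of boxes containing $y,\Phi_1(y),\dots,\Phi_\ell(y)$. At each step $k<\ell$, these itineraries use at most $D^\ell$ different transitions. The points that use a given transition with $P^{(k)}_{ii'}<2\kappa$ lie in $\Phi_k^{-1}(B_i\cap\phi_k^{-1}B_{i'})$, which has measure at most $2\kappa K^{dk}h^d$.

Discarding all such points leaves a set $G\subset B'$ with $\mu(G)\ge h^d/2$. Every transition in the itinerary of a point of $G$ has $Q$-probability at least $\kappa$.

For $y\in G$, let $E_y$ be the event that $i_0,\dots,i_\ell$ is the itinerary of $y$ and that $|X_0-y|\le wh/12$. Then

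$$\mathbb P(E_y)\ge p:=m_0^{-d}\big(w/(12\sqrt d)\big)^d\kappa^\ell .$$

The true orbit of $y$ satisfies (3) with $e_k=0$ and with its own Taylor remainders $r_k^y$. Subtract the two identities at time $\ell$ and apply $\Pi J_\ell^{-1}$. This gives

$$\begin{aligned}W-(y-x)={}&(\mathrm{Id}-\Pi)(X_0-y)+\Pi J_\ell^{-1}(X_\ell-\Phi_\ell(y))\\
&+\sum_{k=\ell+1}^n\Pi J_k^{-1}e_k+\sum_{k=1}^\ell\Pi J_k^{-1}(r^y_k-r_k).\end{aligned}$$

On $E_y$ we bound the four terms as follows.

- The first is at most $wh/12$.
- The points $X_\ell$ and $\Phi_\ell(y)$ share a box, so the second and third total at most $wh/12$ by (8).
- Up to time $\ell$, both paths stay within $C_\ell\delta$ of the orbit of $x$. The fourth is therefore at most $C'_\ell\delta^{1+\alpha}\le C'_\ell m_0ch$, which is at most $wh/12$ for small $c$.

Hence $|W-(y-x)|\le wh/4$ on $E_y$.

Let $u$ be a unit vector. Some coordinate of $u$ has modulus at least $d^{-1/2}$. So a slab of width $t$ normal to $u$ meets $B'$ in measure at most $\sqrt d\,t\,h^{d-1}$. Since $\mu(G)\ge h^d/2$, there are $y,y'\in G$ with $\langle u,y-y'\rangle\ge wh$.

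The values of $\langle u,W\rangle$ on $E_y$ and on $E_{y'}$ differ by at least $wh/2$. With $W'$ an independent copy of $W$,

$$\operatorname{Var}\langle u,W\rangle=\tfrac12\mathbb E\langle u,W-W'\rangle^2\ge(pwh/2)^2.$$

Take $c_0=pw/(2m_0)$. ∎

*Proof of Theorem 3.2.* Since $\chi_j\le\chi$, the condition $\rho_j\le c$ allows us to apply Lemma 3.3. Equation (3) reads $Y_n=J_nW+R$, where

$$R=\sum_{k=1}^nJ_n(\mathrm{Id}-\Pi)J_k^{-1}e_k+\sum_{k=1}^nJ_nJ_k^{-1}r_k .$$

By (5) and Lemma 3.3,

$$\frac{\sqrt{12}\,|R|}{\delta\,s_j(J_n)}\le\mathcal E:=C\big(m^{-1}e^{(4\varepsilon-\chi_j)n}+\rho_j\big)\le C(\theta_j+\rho_j).$$

Put

$$\Gamma=e^{n(\sigma_j^I-\sigma_j)}=\frac{\sqrt{12}\,S_j(Y_n)}{\delta\,s_j(J_n)}.$$

Then (7) gives

$$\sqrt{12}\,S_d(W)/\delta-\mathcal E\ \le\ \Gamma\ \le\ \sqrt{12}\,S_1(W)/\delta+\mathcal E.\tag{9}$$

Every $S_i(Y_0)$ equals $\delta/\sqrt{12}$. So (6) and (7) give $\sqrt{12}\,S_i(W)/\delta=1+O(1/m)$, and

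$$|\Gamma-1|\le C(\theta_j+\rho_j).$$

Taking logarithms proves (a), with some threshold $c_a$.

For (b), take $c\le c_a/2$ and put $m_0=2/c_a$. If $m\ge m_0$, then (a) applies. If $m<m_0$, then $\theta_j>1/m_0$, and it suffices to bound $\Gamma$ above and below by positive constants. The upper bound was just proved.

For the lower bound, note that $\delta^\alpha\le\rho_j\le c$ and $4\varepsilon-\chi_j\le-\varepsilon$. For $n\ge\ell$, Lemma 3.4 and (9) give

$$\Gamma\ge\sqrt{12}\,c_0-Ce^{-\varepsilon n}-Cc.$$

This is at least $c_0$ once $c$ is small and $n$ is at least a constant $n_0\ge\ell$. For $n<n_0$, the bound $I_n\succeq\frac{h^2}{12}\mathrm{Id}$ gives $\Gamma\ge(m_0K^{n_0})^{-1}$. ∎

The proof uses (1) only for $k\le n$. It therefore also applies to a flow known only on a finite time interval, with constants determined by the bound (1) on that interval.

A suitable choice of parameters gives a method that converges for the whole spectrum at every horizon.

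**Corollary 3.5.** *Take $m=\lceil h^{-1/2}\rceil$, $n_*=\lfloor\alpha\log(1/h)/(10\log K)\rfloor$ and any admissible matrices. At every regular point and for every $j$,*

$$\sup_{n\ge1}\big|\sigma_j^I(x,\min\{n,n_*\})-\sigma_j(x,n)\big|\to0\qquad(h\to0).$$

*For $n\le n_*$ the error is $O(h^{\alpha/10}/n)$.*

*Proof.* Take $\gamma=\log K$ and note that $|\chi_j|\le\log K$. For $n\le n_*$ we get $\theta_j\le h^{3/10}$ and $\rho_j\le2h^{\alpha/10}$, so Theorem 3.2(a) applies. For $n>n_*$, both $\sigma_j(x,n_*)$ and $\sigma_j(x,n)$ are within $o(1)$ of $\chi_j$. ∎

### 3.3 Covariance FTLE at all horizons

We now follow the method through the Ehrenfest time and beyond. The flow need not be ergodic.

**Theorem 3.6.** *Let $M$ be bounded, let $\phi_k=\phi$ preserve volume, and use the exact Ulam matrix. Let $h\to0$ with $\log m=o(\log(1/h))$, and assign to each box a cube $B$ containing it. Then, for any integers $n_h\to\infty$,*

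$$\sup_{n\ge n_h}\Big|\sigma_1^I(x,n)-\min\Big\{\sigma_1(x,n),\frac Ln\Big\}\Big|\to0\quad\text{in }L^1(M).$$

*If $m\to\infty$, the supremum may be taken over all $n\ge1$.*

*Proof.* The function $\chi=\chi_1$ is invariant under $\phi$ and satisfies $0\le\chi\le\log K$.

The matrix $P$ is doubly stochastic, so the density of $X_n$ is at most $\delta^{-d}$. This forces $\lambda_1(I_n)\ge c\delta^2$. Also $|Y_n|\le C^n\delta$, and $M$ is bounded. Hence

$$-C/n\le\sigma_1^I\le\min\{C,(L+C)/n\}.\tag{10}$$

It is therefore enough to prove convergence in measure. For $n\ge n_h$ we may replace $\sigma_1(x,n)$ by $\chi(x)$.

For $n=\lfloor tL\rfloor$, put $F_h(x,t)=n\sigma_1^I(x,n)/L$, so that $\lambda_1(I_n)=\delta^{2-2F_h}/12$.

*Step 1: before saturation.* If $x$ is regular and $t\chi(x)<1$, then

$$\sup_{n_h\le n\le tL}|\sigma_1^I(x,n)-\chi(x)|\to0.\tag{11}$$

When $\chi(x)>0$, this is Theorem 3.2(b) with small $\gamma$. When $\chi(x)=0$, Lemma 3.3 gives $\sigma_1^I\le3\varepsilon+C/n$ for every small $\varepsilon$, and (10) gives the lower bound. In particular $F_h(x,t)\to t\chi(x)$.

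*Step 2: invariant sets are rarely left.* Start the chain uniformly on $M$, so that $(X_k)$ is stationary. For a $\phi$-invariant set $S$ and any $\tau<\infty$, we claim that

$$\max_{k\le\tau L}\mathbb P\big(1_S(X_k)\ne1_S(X_0)\big)\to0.\tag{12}$$

For $q\le\log(1/h)/(2\log K)$, the bound (2) gives $|X_q-\phi^q(X_0)|\le K_1h^{1/2}$. Both of these points are uniformly distributed on $M$. Choose a continuous $g$ with $\mathbb E|g(X_0)-1_S(X_0)|\le\eta$, and let $\omega_g$ be its modulus of continuity. By invariance of $S$,

$$\mathbb E|1_S(X_q)-1_S(X_0)|=\mathbb E|1_S(X_q)-1_S(\phi^q(X_0))|\le2\eta+\omega_g(K_1h^{1/2}).$$

Since $\eta$ is arbitrary, the left side tends to zero uniformly in such $q$. Every $k\le\tau L$ is a sum of boundedly many such $q$. Stationarity now gives (12).

*Step 3: after saturation.* Fix $\tau>0$ and $0<\beta<1$. By compactness of $[1/\tau,\log K]$, the set $\{\tau\chi\ge1\}$ is covered by finitely many invariant sets

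$$S=\{1-\beta<t\chi<1\},\qquad t<\tau .$$

Fix one of them. Put $n=\lfloor\tau L\rfloor$ and $q=\lfloor t\log(1/h)\rfloor$. Then $q\le n$ for small $h$.

Let $V(z)$ be the largest covariance eigenvalue after $q$ steps from the single box containing $z$. Step 1 with $m=1$ gives $V(z)=h^{2-2t\chi(z)+o(1)}$ for almost every $z\in S$. So $\mu\{z\in S:V(z)<h^{2\beta}\}\to0$. Together with (12) and stationarity, this gives

$$\mathbb P\big(X_0\in S,\ V(X_{n-q})<h^{2\beta}\big)\to0.$$

Apply Markov's inequality. For all $x\in S$ outside a set of measure $o(1)$, the chain started in the box of $x$ has $V(X_{n-q})\ge h^{2\beta}$ with probability at least $1/2$. The chain started in $B$ has this property with probability at least $m^{-d}/2$.

Conditioning on $i_{n-q}$, the law of total variance gives

$$\operatorname{tr}I_n\ge\mathbb E\,V(X_{n-q})\ge\tfrac12m^{-d}h^{2\beta}=\delta^{2\beta+o(1)} .$$

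Thus $F_h(x,\tau)\ge1-\beta-o(1)$ for these $x$. By (10), $F_h\le1+o(1)$. Since $\beta$ is arbitrary, this and Step 1 prove that

$$F_h(\cdot,\tau)\to\min\{\tau\chi,1\}\quad\text{in measure, for each }\tau>0.\tag{13}$$

*Step 4: uniformity in time.* Let $X'$ be an independent copy of the chain started in $B$, and put

$$\Delta_n=\|X_n-X_n'\|_{L^2}=(2\operatorname{tr}I_n)^{1/2}\ge h/\sqrt6 .$$

Both $\phi$ and $\phi^{-1}$ are $K$-Lipschitz. By (2), the ratio $\Delta_{n+1}/\Delta_n$ therefore lies between two positive constants. Hence

$$|F_h(x,t)-F_h(x,t')|\le C(|t-t'|+1/L).$$

Applying (13) on a finite grid of times shows that $\sup_{t_0\le\tau\le t_1}|F_h(\cdot,\tau)-\min\{\tau\chi,1\}|\to0$ in measure, for any $0<t_0<t_1$.

Take $t_0<1/\log K$. The horizons $n_h\le n\le t_0L$ are covered by (11), and the horizons $t_0L\le n\le t_1L$ by the last statement. For $n\ge t_1L$, both terms in the theorem are $O(1/t_1)$ by (10). Letting $t_1\to\infty$ proves the first claim.

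Finally, for fixed $n$, equation (3) gives $|Y_n-J_nY_0|\le C_n(h+\delta^{1+\alpha})$ uniformly in $x$. If $m\to\infty$, then (7) gives $\sigma_1^I(\cdot,n)\to\sigma_1(\cdot,n)$ uniformly, while $L/n\to\infty$. Choosing $n_h$ to grow slowly enough proves the second claim. ∎

## 4 Examples

### 4.1 Linear saddle flow

Let $M=\mathbb R^2$ with boxes $h(i+[0,1]^2)$, $i\in\mathbb Z^2$. Take

$$\phi(x)=Ax,\qquad A=\begin{pmatrix}2&1\\1&1\end{pmatrix}.$$

This is the time one map of the steady incompressible flow $\dot x=(\log A)x$. Its FTLE are $\pm\log a$, where $a=(3+\sqrt5)/2$.

The exact Ulam chain is $i_{k+1}=Ai_k+\xi_{k+1}$. The $\xi_k$ are independent copies of $\lfloor AZ\rfloor=AZ-\{AZ\}$, with $Z$ uniform on the unit square.

The fractional part $\{AZ\}$ is uniform on the square, because $A\in SL_2(\mathbb Z)$. Each of its coordinates remains uniform when either coordinate of $Z$ is fixed, because all entries of $A$ are nonzero integers. So $\{AZ\}$ is uncorrelated with $Z$, and $\operatorname{Cov}\xi_k=(A^2+\mathrm{Id})/12$.

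Since $\operatorname{Cov}i_0=\frac{m^2-1}{12}\mathrm{Id}$, summing gives

$$I_n=\frac{\delta^2}{12}A^{2n}+\frac{h^2}6\sum_{k=0}^{n-1}A^{2k}.$$

Therefore

$$\sigma_1^I-\sigma_1=\frac1{2n}\log\Big(1+\frac2{m^2}\sum_{k=1}^na^{-2k}\Big).\tag{14}$$

For $m=1$, this error is positive and independent of $h$. The method thus fails to converge to the FTLE under refinement, even for a linear flow with exact matrices. Using only box centres, as in the discrete formula of [3], subtracts $m^{-2}a^{-2n}$ inside the logarithm, and the error remains positive.

For $m=1$ and $n\to\infty$, the error (14) is asymptotic to $\frac1{2n}\log(3/\sqrt5)$. So the rate $1/n$ in Theorem 3.2 is optimal.

The same formula for $I_n$ gives $e^{n(\sigma^I_2-\sigma_2)}\ge\sqrt2\,a^n/m$. The exponential factor in $\theta_j$ is therefore needed for negative exponents.

### 4.2 Curved unstable manifold

For $j=1$, the range (4) is sharp because $\sigma_1^I\le(L+C)/n$ on any bounded domain. For lower exponents the obstruction is curvature.

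Let $1<b<a$, and consider the volume preserving map of $\mathbb R^3$

$$\phi(u,v,w)=\big(au,\ bv+g(u),\ w/(ab)\big).$$

Here $g(u)=(a^{1+\alpha}-b)|u|^{1+\alpha}$ for $|u|\le1$, continued along its tangent lines outside. At $x=0$ we have $\sigma_1=\chi_1=\log a$ and $\sigma_2=\chi_2=\log b$. Take $n=\lfloor\tau L\rfloor$ with

$$\frac{\alpha}{(1+\alpha)\chi_1-\chi_2}<\tau<\frac1{\chi_1},$$

and put $p=\delta a^n$, which tends to zero with $\delta$.

Write $X_k=(u_k,v_k,w_k)$. By (2), $u_k=a^k(u_0+O(h))$, so $u_k=O(p)$ for $k\le n$. The function $\psi=v-|u|^{1+\alpha}$ satisfies $\psi\circ\phi=b\psi$ on $|u|\le1$. By (2) again, $\psi(X_n)=O(\delta b^n)$. With $\zeta=u_n/p$, we obtain

$$(u_n,v_n)=\big(p\zeta,\ p^{1+\alpha}|\zeta|^{1+\alpha}\big)+O(\delta b^n).$$

The variable $\zeta$ is within $O(1/m)$ of $u_0/\delta$, which is uniform on a unit interval containing $0$. The functions $1$, $t$ and $|t|^{1+\alpha}$ are linearly independent on every interval. By compactness, $\operatorname{Cov}(\zeta,|\zeta|^{1+\alpha})\succeq c\,\mathrm{Id}$ for all sufficiently large $m$.

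Eigenvalue interlacing and (7) now give $\lambda_2(I_n)^{1/2}\ge c\,p^{1+\alpha}-C\delta b^n$. The first term dominates by the choice of $\tau$. Hence, for all sufficiently large $m$,

$$\liminf_{\delta\to0}(\sigma_2^I-\sigma_2)\ge(1+\alpha)\chi_1-\chi_2-\alpha/\tau>0 .$$

The range (4) is therefore sharp for $j=2$ as well, for every $\alpha$.

### 4.3 Time reversible matrix

In [3], the matrix $P$ of a volume preserving map is replaced by $(P+P^{\mathsf T})/2$. The transpose $P^{\mathsf T}$ is the Ulam matrix of $\phi^{-1}$. The symmetrized chain therefore takes $n$ forward steps with probability $2^{-n}$, and $n$ backward steps with the same probability.

For fixed $n$, these paths end within $O(\delta)$ of $\phi^n(x)$ and $\phi^{-n}(x)$ respectively. If the two points differ, $\lambda_1(I_n)$ stays bounded away from zero. Then $\sigma_1^I\ge L/n-O(1)$, which diverges under refinement.

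## 5 Conclusion and Discussion

With forward matrices and a single initial box, the covariance method determines the leading stretching factor at a regular unstable point up to a bounded factor, until the Ehrenfest time. Refinement does not remove that factor. This is consistent with the similar ridges and differing magnitudes reported in [3]. Starting from a cube with $h\ll\delta\ll1$ removes the factor, and it gives the full spectrum even with one sample point per box. For periodic volume preserving flows, the computed field is asymptotically the true FTLE truncated at the level $L/n$.

The constants in Theorem 3.2 depend on the point through its exponents and the bound (1), so they need not be uniform on $M$. The dependence on $m$ is not claimed to be optimal, and (14) shows that it can be quadratic. The theorems concern the values of the FTLE field. Convergence of its ridges as curves would require derivative estimates, which are not proved here.

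## References

1. S. C. Shadden, F. Lekien and J. E. Marsden, Definition and properties of Lagrangian coherent structures from finite-time Lyapunov exponents in two-dimensional aperiodic flows, *Physica D* 212 (2005).
2. M. Dellnitz and O. Junge, On the approximation of complicated dynamical behavior, *SIAM J. Numer. Anal.* 36 (1999).
3. P. Tallapragada, Computation of finite time Lyapunov exponents using the Perron-Frobenius operator, arXiv:1101.4338 (2011).
4. P. Tallapragada and S. D. Ross, A set oriented definition of finite-time Lyapunov exponents and coherent sets, *Commun. Nonlinear Sci. Numer. Simul.* 18 (2013).
5. G. Froyland and K. Padberg-Gehle, Finite-time entropy: a probabilistic approach for measuring nonlinear stretching, *Physica D* 241 (2012).
6. E. Ser-Giacomi, V. Rossi, C. López and E. Hernández-García, Flow networks: a characterization of geophysical fluid transport, *Chaos* 25 (2015).
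7. R. Banisch, P. Koltai and K. Padberg-Gehle, Network measures of mixing, *Chaos* 29 (2019).
8. D. Schneider, J. Fuhrmann, W. Reich and G. Scheuermann, A variance based FTLE-like method for unsteady uncertain vector fields, in *Topological Methods in Data Analysis and Visualization II*, Springer (2012).
9. S. Balasuriya, Stochastic sensitivity: a computable Lagrangian uncertainty measure for unsteady flows, *SIAM Review* 62 (2020).
10. L. Blake, J. Maclean and S. Balasuriya, The convergence of stochastic differential equations to their linearisation in small noise limits, preprint (2023).
11. S. Leung, A moment-based Eulerian method for variance-based finite-time Lyapunov exponent computation in stochastic flows, arXiv:2606.19681 (2026).
12. Y. Kifer, The exit problem for small random perturbations of dynamical systems with a hyperbolic fixed point, *Israel J. Math.* 40 (1981).
13. Y. Bakhtin, Exit asymptotics for small diffusion about an unstable equilibrium, *Stochastic Process. Appl.* 118 (2008).
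14. M. Blank and G. Keller, Stochastic stability versus localization in one-dimensional chaotic dynamical systems, *Nonlinearity* 10 (1997).
15. L. Barreira and Y. Pesin, *Nonuniform Hyperbolicity*, Cambridge University Press (2007).
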